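\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\kil}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lat}{Lat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title[Quasisimilarity of invariant subspaces]{Quasisimilarity of invariant subspaces for $C_0$ operators: complete invariants and a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete set of quasisimilarity invariants for the invariant subspaces of an operator of class $C_0$ with arbitrary finite multiplicity, or more generally with property (P). We then determine how far classification can go. The invariant subspaces of every operator with Jordan model $\bigoplus_j S(\theta_j)$ can be classified by countably many real Borel invariants if and only if $\bigwedge_j\theta_j$ has no square factor. For an explicit operator with $T^2=0$, quasisimilarity of invariant subspaces is a complete analytic equivalence relation.
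\end{abstract}
\maketitle

\section{Introduction}
Let $M\subset\hil$ and $M'\subset\hil'$ be invariant subspaces for Hilbert space operators $T$ and $T'$. We write $M\prec M'$ if some quasiaffinity $X:\hil\to\hil'$ (a bounded injective operator with dense range) satisfies $XT=T'X$ and $\ol{XM}=M'$. If also $M'\prec M$, the two subspaces are \emph{quasisimilar}, and we write $M\sim M'$. Operators of class $C_0$ are classified up to quasisimilarity by their Jordan models. Bercovici \cite[Problem 5.2]{B} asked for a corresponding description of their invariant subspaces.

The known answers concern situations where the Jordan models of the restriction $T|M$ and of the compression $T_{M^\perp}$ suffice. Bercovici and Tannenbaum \cite{BT} treated uniform Jordan operators $S(\theta)\oplus\cdots\oplus S(\theta)$ of finite multiplicity. Bercovici and Smotzer \cite{BS} treated those of infinite multiplicity, and Clou\^atre \cite{C2} described the relation $\prec$ in that case. The operators for which $T|M$ alone suffices are identified in \cite{B}. Li and M\"uller \cite{LM} handled nilpotent matrices when $T|M$ or $T_{M^\perp}$ is cyclic, and Clou\^atre \cite{C1} settled the problem for all operators of multiplicity two.

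In multiplicity three these Jordan models no longer determine $M$, and neither does the finer Littlewood--Richardson sequence \cite{LM}. Later work such as \cite{BL} studies which Jordan models can occur. A list of normal forms is out of reach, since the problem is of wild representation type already for nilpotent matrices \cite{RS}. Two questions remain: what is a complete set of invariants, and for which operators does one exist? We address both.

Given $r\times r$ matrices $A$ and $B$ over $H^\infty$, let $T[M,A,B]$ be the restriction of $T\oplus\cdots\oplus T$ ($r$ copies) to the invariant subspace
$$
\ol{A(T)\hil^r+B(T)M^r}.
$$
In finite multiplicity, the case $r=1$ already yields the Jordan models of $T$, $T|M$ and $T_{M^\perp}$. Our first main result (Theorem \ref{invariants}) says that the Jordan models of the operators $T[M,A,B]$ form a complete set of invariants for $M$, and that even their determinants do. This holds in every finite multiplicity, and more generally whenever $T$ has property (P).

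Our second main result (Theorem \ref{dichotomy}) is a dichotomy for arbitrary Jordan operators $J=\bigoplus_j S(\theta_j)$. It is governed by the function $\theta_\infty=\bigwedge_j\theta_j$, which is constant exactly when $J$ has property (P). If $\theta_\infty$ is constant or is a Blaschke product with simple zeros, then the invariant subspaces of any $T\sim J$ are classified by countably many real Borel invariants. In all other cases there is an operator $T\sim J$ whose invariant subspaces cannot be classified by real numbers, by countable structures, or even by operators up to unitary equivalence. If $\theta_\infty$ has a multiple zero, the relation is as complicated as an analytic equivalence relation can be.

For nilpotent matrices, Theorem \ref{invariants} is a case of Auslander's theorem that a finite-dimensional module is determined by the dimensions of Hom spaces \cite{A,Bo}. The usual proofs rest on finite length and the Krull--Schmidt theorem, and singular inner functions produce modules of infinite length. In Section 3 we localize $H^\infty$, in the spirit of the quasi-equivalence of matrices \cite{MN}, and prove a version of Auslander's theorem over arbitrary valuation rings. Section 4 passes to infinite multiplicity. Section 5 encodes systems of subspaces in a single invariant subspace, by tensoring with a rigid object as in Corner's realization theorems \cite{Co}. It then uses winding numbers to realize the normal form of Louveau and Rosendal \cite{LR}. The main theorems are assembled in Section 6.

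\section{Background and preliminaries}
All Hilbert spaces are complex and separable, and our notation is that of \cite{OTA}. An operator of \emph{class $C_0$} is a completely nonunitary contraction $T$ annihilated by a nonzero function in $H^\infty$. Its minimal function is denoted by $m_T$. For inner $\theta$, the operator $S(\theta)$ is the compression of the shift to $H(\theta)=H^2\ominus\theta H^2$. A \emph{Jordan operator} is a direct sum $\bigoplus_{j\ge0}S(\theta_j)$ with $\theta_{j+1}|\theta_j$. The symbol $\wedge$ denotes the greatest common inner divisor, $\equiv$ denotes equality up to a unimodular constant, and $b_a(z)=(z-a)/(1-\bar az)$. An operator has \emph{property} (P) if every injective operator commuting with it has dense range.

\begin{theorem}[\cite{OTA}, Sections 2.4, 3.5 and 7.1]\label{basic}
Let $T$ be an operator of class $C_0$ on $\hil$.
\begin{enumerate}
\item[(i)] $T$ is quasisimilar to a unique Jordan operator $\bigoplus_jS(\theta_j)$, its Jordan model, and
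$$\theta_j\equiv\bigwedge\{\phi: T|\ol{\phi(T)\hil}\text{ has multiplicity at most }j\}.$$
The Jordan model of $T^*$ is given by the functions $\ol{\theta_j(\bar z)}$.
\item[(ii)] If a quasiaffinity intertwines $T$ with an operator $T'$ of class $C_0$, then $T\sim T'$.
\item[(iii)] If $M$ is invariant, then $T|M$ and $T_{M^\perp}$ are of class $C_0$, and their multiplicities do not exceed that of $T$.
\item[(iv)] $u(T)$ is a quasiaffinity if and only if $u\wedge m_T\equiv1$.
\item[(v)] $T$ has property {\rm(P)} if and only if $\bigwedge_j\theta_j\equiv1$.
\end{enumerate}
\end{theorem}

We use three consequences freely. First, the Jordan model of $T|\ol{\phi(T)\hil}$ is $\bigoplus_jS(\theta_j/(\theta_j\wedge\phi))$. Second, if $T$ has property (P), then so does $T^*$, and hence any operator with dense range that commutes with $T$ is injective. Third, if the functions $u_i$ and $m_T$ have no common nonconstant inner divisor, then each invariant subspace $K$ is the closed span of the spaces $u_i(T)K$. Indeed, the quotient of $K$ by this span is annihilated by $m_T$ and by every $u_i$.

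\begin{theorem}[\cite{Bu}, Proposition 2]\label{scalar}
Let $T$ be of class $C_0$ with finite multiplicity, and let $X$ be a quasiaffinity commuting with $T$. There are $Y$ commuting with $T$ and $v\in H^\infty$ such that $XY=YX=v(T)$ and $v\wedge m_T\equiv1$.
\end{theorem}

If $T$ has finite multiplicity, its \emph{determinant} is the inner function $\det T=\prod_j\theta_j$. It coincides with the determinant of the characteristic function, which gives the following formula.

\begin{theorem}[\cite{BV}; see also \cite{OTA}, Chapter 6]\label{fredholm}
If $T$ is of class $C_0$ with finite multiplicity, then $I-T^*T$ is of trace class, and the Fredholm determinant of $T^*T$ equals $|(\det T)(0)|^2$.
\end{theorem}

The next lemma is a polynomial version of a familiar genericity principle (compare \cite[Theorem 3.1.14]{OTA}).

\begin{lemma}\label{generic}
Let $\theta$ be inner, and let $q(t)=\sum_{j=0}^dq_jt^j$ with $q_j\in H^\infty$ and $q_0\wedge\dots\wedge q_d\wedge\theta\equiv1$. Then $q(t)\wedge\theta\equiv1$ for all but countably many $t\in\C$.
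\end{lemma}
\begin{proof}
Put $\phi_t=q(t)\wedge\theta$. Since Vandermonde matrices are invertible, any $d+1$ of these functions with distinct indices have trivial greatest common divisor. Comparing multiplicities of zeros and densities of singular measures, we see that every finite product of the $\phi_t$ with distinct indices divides $\theta^d$. If $\theta(a)\neq0$, it follows that $\sum_t\log(1/|\phi_t(a)|)<\infty$. Hence all but countably many $\phi_t$ are constant.
\end{proof}

We also need some descriptive set theory. The set $\lat T$ of invariant subspaces is a Polish space under strong convergence of the projections $P_M$. By the Gram--Schmidt process, maps such as $M\mapsto\ol{XM}$ and $M\mapsto\dim M$ are Borel. The relations $\prec$ and $\sim$ on $\lat T$ are analytic, since they assert the existence of operators satisfying Borel conditions.

A relation $Q$ is \emph{Borel reducible} to $Q'$ if there is a Borel map $f$ with $xQy\Leftrightarrow f(x)Q'f(y)$. An equivalence relation is \emph{smooth} if it is Borel reducible to equality on $\mathbb R^{\mathbb N}$. An analytic equivalence relation (or quasiorder) is \emph{complete} if every analytic equivalence relation (or quasiorder) is Borel reducible to it.

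Let $E_{\ell^\infty}$ be the relation $x-y\in\ell^\infty$ on $\mathbb R^{\mathbb N}$. Every $K_\sigma$ equivalence relation is Borel reducible to it \cite{R}. By \cite{KL}, it is therefore not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. In particular, it is not smooth.

In the next statement $\omega=\{0,1,2,\dots\}$, and $x|n$ consists of the first $n$ terms of $x$.

\begin{theorem}[\cite{LR}; this formulation is from \cite{FLR}]\label{tree}
Let $Q$ be an analytic quasiorder on $2^\omega$. There is a set $\mathcal T$ of triples $(u,v,s)\in2^n\times2^n\times\omega^n$, $n\geq0$, such that
\begin{enumerate}
\item[(i)] $xQy$ if and only if some $\alpha\in\omega^\omega$ satisfies $(x|n,y|n,\alpha|n)\in\mathcal T$ for all $n$;
\item[(ii)] if $(u,v,s)\in\mathcal T$ and $s\le t$ coordinatewise, then $(u,v,t)\in\mathcal T$;
\item[(iii)] $(u,u,s)\in\mathcal T$ for all $u$ and $s$ of equal length;
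\item[(iv)] if $(u,v,s)\in\mathcal T$ and $(v,w,t)\in\mathcal T$, then $(u,w,s+t)\in\mathcal T$.
\end{enumerate}
\end{theorem}

Finally, our invariants are necessary conditions for all operators of class $C_0$.

\begin{proposition}\label{necessary}
If $T,T'$ are of class $C_0$ and $M\prec M'$, then $T[M,A,B]\sim T'[M',A,B]$ for all $A$ and $B$.
\end{proposition}
\begin{proof}
If $X$ implements $M\prec M'$, then $X\oplus\dots\oplus X$ restricts to a quasiaffinity intertwining these two operators. Apply Theorem \ref{basic}(ii).
\end{proof}

\section{Localization and finite multiplicity}
Fix a nonconstant inner function $\theta$ that annihilates all operators under discussion. Put
$$
\Sigma=\{u\in H^\infty:u\wedge\theta\equiv1\},\qquad R=\Sigma^{-1}H^\infty.
$$

\begin{lemma}\label{bezout}
If $p\in R[t]$, then $p(t)$ divides every coefficient of $p$ for all but countably many $t\in\C$. Moreover, every finitely generated ideal of $R$ is principal.
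\end{lemma}
\begin{proof}
Assume $p\ne0$, clear denominators, and write $p=\phi q$, where $\phi$ is the greatest common inner divisor of the coefficients. By Lemma \ref{generic}, $q(t)$ is a unit of $R$ for all but countably many $t$. For the second statement, apply the first one to $p(t)=f+tg$.
\end{proof}

Thus $R$ is a B\'ezout domain, and we recall some standard facts about such rings. Call a module \emph{finite} if it is a finitely presented torsion module. A finite module $N$ is the cokernel of a square matrix. The determinant of this matrix is the \emph{order} $\ord N$, which is well defined up to a unit. The order is the greatest common divisor of the maximal minors of any presentation matrix. It annihilates $N$ and is multiplicative in short exact sequences. Kernels, images, cokernels and Hom modules of finite modules are finite, and these constructions commute with localization, as does the order. The localization at a maximal ideal is a valuation domain, over which finite modules are direct sums of cyclic ones.

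The functional calculus of $T$ makes $\hil$ an $H^\infty$-module. We put $\hil_R=\Sigma^{-1}\hil$, and write $X_R$ for the map induced by a bounded intertwining operator $X$. By Theorem \ref{basic}(iv), the elements of $\Sigma$ act injectively on $\hil$ and on $\hil/M$. Hence $\hil\subset\hil_R$ and $M_R\cap\hil=M$.

\begin{lemma}\label{dictionary}
Let $T$ and $T'$ act on $\hil$ and $\hil'$, and assume that $T'$ has finite multiplicity.
\begin{enumerate}
\item[(i)] An intertwining operator $X:\hil\to\hil'$ has dense range if and only if $X_R$ is onto.
\item[(ii)] If $\bigoplus_jS(\theta'_j)$ is the Jordan model of $T'$, then $\hil'_R\cong\bigoplus_jR/\theta_j'R$. In particular, $\hil_R'$ is finite and has order $\det T'$.
\item[(iii)] If $T$ also has finite multiplicity, then every $R$-linear map $\hil_R\to\hil'_R$ equals $u^{-1}X_R$ for some $u\in\Sigma$ and some bounded intertwining operator $X$.
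\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $X_R$ is onto, then $\hil'\subset(\ol{X\hil})_R$, so $\ol{X\hil}=\hil'$. Conversely, let $X$ have dense range. After factoring out its kernel we may assume that it is a quasiaffinity. By Theorem \ref{basic}(ii), there is an intertwining quasiaffinity $Y:\hil'\to\hil$. Theorem \ref{scalar}, applied to $XY$, gives $v(T')\hil'\subset X\hil$ with $v\wedge m_{T'}\equiv1$. By Lemma \ref{generic}, adding a multiple of $m_{T'}$ to $v$ arranges that $v\in\Sigma$. Thus $X_R$ is onto.

(ii) By (i), intertwining quasiaffinities induce isomorphisms of $R$-modules, so we may assume that $T'$ is a Jordan operator. Every function in $H^2$ is the quotient of a bounded function by a bounded outer function. Hence $\Sigma^{-1}H^2=R$, and $\Sigma^{-1}(H^2/\theta'_jH^2)=R/\theta'_jR$.

(iii) Again we may assume that both operators are Jordan operators. The map is then given by a matrix $(a_{ij})$ with $a_{ij}\theta_j\in\theta_i'R$. After multiplication by an element of $\Sigma$, we have $a_{ij}\in H^\infty$ and $a_{ij}\theta_j\in\theta_i'H^\infty$. Such a matrix induces a bounded intertwining operator $\bigoplus_j H^2/\theta_jH^2\to\bigoplus_i H^2/\theta'_iH^2$.
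\end{proof}

\begin{lemma}\label{pencil}
Let $f,g:N\to N'$ be maps of finite $R$-modules. For all but countably many $t\in\C$, the order of $\coker(f+tg)$ divides the orders of $\coker f$ and $\coker g$.
\end{lemma}
\begin{proof}
Write $N'=R^n/\Phi R^n$, and represent $f$ and $g$ by matrices $F$ and $G$ on a set of generators of $N$. The order of $\coker(f+tg)$ is the greatest common divisor of the $n\times n$ minors of $[F+tG,\Phi]$. Each minor is a polynomial in $t$, and its coefficients include the corresponding minors of $[F,\Phi]$ and $[G,\Phi]$. Apply Lemma \ref{bezout}.
\end{proof}

A \emph{module pair} $L=(L_0,L_1)$ consists of a finite module $L_0$ and a finite submodule $L_1$. The morphisms $L\to L'$ are the linear maps $L_0\to L_0'$ that send $L_1$ into $L_1'$. They form a finite module $\Hom(L,L')$, namely the kernel of $\Hom(L_0,L_0')\to\Hom(L_1,L_0'/L_1')$. The next lemma is the key algebraic step.

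\begin{lemma}\label{local}
Let $V$ be a valuation domain with maximal ideal $\m$, and let $L,L'$ be module pairs over $V$. Assume that $AL_0^r+BL_1^r$ and $AL_0'^r+BL_1'^r$ have the same order for all $r$ and all $A,B\in M_r(V)$. Then some morphism maps $L_0$ onto $L_0'$ and $L_1$ onto $L'_1$.
\end{lemma}
\begin{proof}
The hypothesis extends to rectangular matrices by adding zero rows and columns. It also implies that $L_i$ and $L_i'$ have the same order for $i=0,1$. Let $Z$ be any module pair. Choose $p$ generators of $Z_0$ and $q$ generators of $Z_1$. The relations among these $p+q$ elements are generated by the rows of a matrix $[A,B]$, and $\Hom(Z,L)$ is the kernel of $[A,B]$ on $L_0^p\oplus L_1^q$. Since orders are multiplicative,
\begin{equation}\label{hom}
\ord\Hom(Z,L)=\ord\Hom(Z,L').
\end{equation}

Put $W=L\oplus L'$ and $E=\Hom(W,W)$, and let $e,e'\in E$ be the projections onto $L$ and $L'$. Let $N$ be a finitely presented left $E$-module. We can write $N=E^b/E^ag$ for a morphism $g:W^b\to W^a$. Let $Z$ be the pair formed by $W_0^a/gW_0^b$ and the image of $W_1^a$. Since $eE^a=\Hom(W^a,L)$, we have an exact sequence
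$$
0\to\Hom(Z,L)\to\Hom(W^a,L)\to\Hom(W^b,L)\to eN\to0,
$$
and there is a similar one for $L'$ and $e'N$. By \eqref{hom},
\begin{equation}\label{idem}
\ord eN=\ord e'N.
\end{equation}

The algebra $\bar E=E/\m E$ is finite-dimensional over $V/\m$. Let $U$ be a simple left $\bar E$-module. By lifting a presentation of $U$, we obtain a finitely presented $E$-module $N$ with $N/\m N\cong U$. As $V$-modules,
$$
eN\cong\bigoplus_{i=1}^kV/a_iV,\qquad e'N\cong\bigoplus_{i=1}^{k'}V/a'_iV,
$$
where the $a_i$ and $a_i'$ are nonzero elements of $\m$, $k=\dim eU$ and $k'=\dim e'U$. Unless $k=k'=0$, one of these elements, say $c$, divides all the others. Applying \eqref{idem} to $N/cN$ gives $c^kV=c^{k'}V$. Hence $k=k'$.

Thus $\dim eU=\dim e'U$ for every simple module $U$. The projective modules $\bar Ee$ and $\bar Ee'$ therefore have isomorphic semisimple quotients, so they are isomorphic. Consequently there are $x\in e'Ee$ and $y\in eEe'$ with $xy-e'\in\m\, e'Ee'$. By Nakayama's lemma, $xy$ maps $L_i'$ onto itself for $i=0,1$. The morphism $x:L\to L'$ has the required property.
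\end{proof}

\begin{proposition}\label{finite}
Let $T,T'$ be operators of class $C_0$ with finite multiplicity, and assume that $\det T[M,A,B]\equiv\det T'[M',A,B]$ for all $A$ and $B$. Then there is an intertwining operator $X$ with $\ol{X\hil}=\hil'$ and $\ol{XM}=M'$.
\end{proposition}
\begin{proof}
Consider the module pairs $L=(\hil_R,M_R)$ and $L'=(\hil'_R,M'_R)$. By Lemma \ref{dictionary}, the order of $AL_0^r+BL_1^r$ is $\det T[M,A,B]$, and likewise for $L'$. For a morphism $f:L\to L'$, let $c(f)$ be the order of the cokernel of the induced map $L_0\oplus L_1\to L_0'\oplus L_1'$.

Let $\m$ be a maximal ideal of $R$. Any two matrices over $R_\m$ become matrices over $H^\infty$ after multiplication by a unit, so Lemma \ref{local} applies to the localized pairs. Since Hom commutes with localization, there is $f:L\to L'$ with $c(f)\notin\m$. As $\m$ was arbitrary, finitely many elements $c(f_1),\dots,c(f_k)$ generate the unit ideal. Repeated use of Lemma \ref{pencil} gives a linear combination $f$ of the $f_i$ such that $c(f)$ is a unit.

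By Lemma \ref{dictionary}(iii), we may write $f=u^{-1}X_R$. Then $XM\subset M'_R\cap\hil'=M'$, and the two density statements follow from Lemma \ref{dictionary}(i).
\end{proof}

\section{Property (P) and smoothness}
We first remove the restriction on the multiplicity.

\begin{proposition}\label{propP}
Let $T,T'$ have Jordan models $\bigoplus_jS(\theta_j)$ and $\bigoplus_jS(\theta'_j)$. Let $\phi_n$, $n\ge0$, be inner functions such that $\theta_n|\phi_n$, $\theta_n'|\phi_n$, $\phi_{n+1}|\phi_n$ and $\bigwedge_n\phi_n\equiv1$. If
$$
\det T[M,\phi_nA,\phi_nB]\equiv\det T'[M',\phi_nA,\phi_nB]
$$
for all $n$, $A$ and $B$, then $M\sim M'$.
\end{proposition}
\begin{proof}
We may assume that $\phi_0$ is nonconstant, and we use the ring $R$ associated with $\theta=\phi_0$. Let $\mathcal S$ be the Banach space of intertwining operators $X:\hil\to\hil'$ with $XM\subset M'$. Put $\kil=\hil\oplus M$ and
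$$
\kil_n=\ol{\phi_n\kil}=\ol{\phi_n(T)\hil}\oplus\ol{\phi_n(T)M},
$$
and define $\kil'$ and $\kil'_n$ similarly. The spaces $\kil_n$ and $\kil_n'$ have multiplicity at most $2n$. Each $X\in\mathcal S$ induces an operator $\hat X:\kil\to\kil'$ with $\hat X\kil_n\subset\kil_n'$.

The hypothesis says that Proposition \ref{finite} applies to the subspaces $\ol{\phi_m(T)M}\subset\ol{\phi_m(T)\hil}$ and $\ol{\phi_m(T')M'}\subset\ol{\phi_m(T')\hil'}$. Composing the resulting operator with $\phi_m(T)$, we obtain $X_m\in\mathcal S$ such that $\hat X_m\kil$ is dense in $\kil_m'$.

Fix $n$, a vector $y\in\kil_n'$ and $\varepsilon>0$. We claim that the open set
$$
\mathcal O=\{X\in\mathcal S:\operatorname{dist}(y,\hat X\kil_n)<\varepsilon\}
$$
is dense. The spaces $\ol{\phi_m^{2n}\kil_n'}$ increase with $m$ and span $\kil_n'$, so we can choose $m$ with $\operatorname{dist}(y,\phi_m^{2n}\kil'_n)<\varepsilon$. The closure of $\hat X_m\kil_n$ contains $\phi_m\kil_n'$. By Lemma \ref{dictionary}, the cokernel of $\hat X_m:(\kil_n)_R\to(\kil'_n)_R$ is annihilated by $\phi_m$ and has at most $2n$ generators. Its order therefore divides $\phi_m^{2n}$.

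Now let $X\in\mathcal S$. By Lemma \ref{pencil}, for all but countably many $t$, the cokernel of $\hat X+t\hat X_m:(\kil_n)_R\to(\kil'_n)_R$ is annihilated by $\phi_m^{2n}$. For these $t$, the closure of $(\hat X+t\hat X_m)\kil_n$ contains $\phi_m^{2n}\kil_n'$, and so $X+tX_m\in\mathcal O$. This proves the claim.

By Baire's theorem, there is $X\in\mathcal S$ such that $\hat X\kil_n$ is dense in $\kil_n'$ for every $n$. Since the $\kil_n'$ span $\kil'$, we get $\ol{X\hil}=\hil'$ and $\ol{XM}=M'$. By symmetry there is an operator $Y$ with the same properties in the opposite direction. The operators $YX$ and $XY$ have dense range and commute with $T$ and $T'$ respectively. By property (P) they are injective, and hence so are $X$ and $Y$.
\end{proof}

This criterion involves uncountably many matrices. Semicontinuity condenses it to a sequence of numbers.

\begin{proposition}\label{smoothP}
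If $T$ is of class $C_0$ and has property {\rm(P)}, then quasisimilarity on $\lat T$ is smooth.
\end{proposition}
\begin{proof}
Let $\bigoplus_jS(\theta_j)$ be the Jordan model of $T$. Fix $n$, $r$ and $a\in\D$. Let $\Omega$ be the set of pairs $(A,B)$ of $r\times r$ matrices with entries in the closed unit ball of $H^\infty$. It is compact and metrizable in the weak-star topology. We claim that
$$
d(A,B,M)=\big|(\det T[M,\theta_nA,\theta_nB])(a)\big|^2
$$
is upper semicontinuous on $\Omega\times\lat T$.

Let $Y=b_a(T[M,\theta_nA,\theta_nB])$. By Theorem \ref{fredholm}, $d(A,B,M)$ is the Fredholm determinant of $Y^*Y$. Since $0\le Y^*Y\le I$, this is the infimum of the determinants of its finite-dimensional compressions. Thus $d(A,B,M)$ is the infimum, over all finite families $h_i,k_i\in\hil^r$, of the quotients
$$
\frac{\det[\langle b_a(T)x_i,b_a(T)x_j\rangle]}{\det[\langle x_i,x_j\rangle]},\qquad x_i=\theta_n(T)\big(A(T)h_i+B(T)P_{M^r}k_i\big).
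$$
These quotients are at most $1$, and we give them the value $1$ when the denominator vanishes.

Since $T^k\to0$ strongly, $T$ is a restriction of a backward shift. Hence $u_k(T)\to u(T)$ strongly whenever a sequence $u_k$ converges weak-star to $u$, as one checks on polynomials for the backward shift. The vectors $x_i$ therefore depend continuously on $(A,B,M)$. Each quotient is upper semicontinuous, and the claim follows.

Choose a countable family of compact sets $U\subset\Omega$ which contains a neighbourhood base at every point. The functions $M\mapsto\max_{(A,B)\in U}d(A,B,M)$ are upper semicontinuous. They determine $d(\cdot,\cdot,M)$, because an upper semicontinuous function is the infimum of its maxima over shrinking neighbourhoods. Now let $n$ and $r$ vary, and let $a$ run through a countable dense subset of $\D$. We obtain countably many Borel functions on $\lat T$. They are complete invariants by Propositions \ref{necessary} and \ref{propP}.
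\end{proof}

To go beyond property (P), we need one more elementary case.

\begin{lemma}\label{finiterank}
If $N$ is a nilpotent operator of finite rank, then quasisimilarity on $\lat N$ is smooth.
\end{lemma}
\begin{proof}
Let $G=\ran N+\ran N^*$ and $k=\dim G$. For $M\in\lat N$, the space $P_MG\oplus P_{M^\perp}G$ contains $G$. It therefore reduces both $N$ and $P_M$, and $N$ vanishes on its orthogonal complement. Call a pair consisting of an operator and an invariant subspace \emph{trivial} if the operator is zero. Then $(N,M)$ is the direct sum of a finite-dimensional pair and a trivial pair. By the Krull--Schmidt theorem, the finite-dimensional pair is similar to the sum of a trivial pair and a pair $F(M)$ without nonzero trivial summands, and $F(M)$ is unique up to similarity.

We claim that $\dim M$, $\dim M^\perp$ and the similarity class of $F(M)$ are complete invariants. They clearly determine $(N,M)$ up to similarity. Conversely, let $X$ and $Y$ implement $M\sim M'$. The two dimensions then agree. Let $x:F(M)\to F(M')$ and $y:F(M')\to F(M)$ be the corners of $X$ and $Y$. They agree with $X$ and $Y$ on $\ran N$, so $yx$ is injective on $\ran N$. By Fitting's lemma, $F(M)$ is the sum of a pair on which $yx$ is invertible and a pair on which it is nilpotent. The second summand meets $\ran N$ only in $0$. It is therefore trivial, and hence zero. Thus $yx$ is invertible, and so is $xy$ by symmetry. This proves the claim.

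It remains to record $F(M)$ in a Borel way. Add trivial summands to $P_MG$ and $P_{M^\perp}G$ so that both have dimension $k$, and choose bases by the Gram--Schmidt process. This gives a block triangular operator on $\C^k\oplus\C^k$ which depends on $M$ in a Borel way. By the Krull--Schmidt theorem, its orbit under the invertible block triangular matrices determines, and is determined by, the class of $F(M)$. Orbits of an algebraic action are locally closed, so an orbit is determined by the basic open sets that it meets. This gives countably many Borel invariants.
\end{proof}

\begin{proposition}\label{squarefree}
Let $T$ have Jordan model $\bigoplus_jS(\theta_j)$. If $\theta_\infty=\bigwedge_j\theta_j$ is constant or is a Blaschke product with simple zeros, then quasisimilarity on $\lat T$ is smooth.
\end{proposition}
\begin{proof}
For each zero $\lambda$ of $\theta_\infty$, let $m_\lambda$ be its multiplicity as a zero of $\theta_0$. Choose $e_\lambda\in H^\infty$ which is divisible by $\theta_0/b_\lambda^{m_\lambda}$ and congruent to $1$ modulo $b_\lambda^{m_\lambda}$. Put $\beta=\prod_\lambda b_\lambda^{m_\lambda}$. The operators $e_\lambda(T)$ are idempotents which annihilate each other and $\beta(T)$. For $K\in\lat T$, set $K_\lambda=e_\lambda(T)K$ and $K_*=\ol{\beta(T)K}$. These subspaces span $K$.

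We claim that $M\prec M'$ if and only if $M_*\prec M'_*$ in $\hil_*$ and $M_\lambda\prec M'_\lambda$ in $\hil_\lambda$ for every $\lambda$. Necessity follows by restriction. Conversely, given quasiaffinities $X_*$ and $X_\lambda$ implementing these relations, let
$$
X=X_*\beta(T)+\sum_\lambda c_\lambda X_\lambda e_\lambda(T),
$$
where the constants $c_\lambda>0$ are small enough for convergence in norm. The space $\hil_*$ is annihilated by $\theta_0/\beta$, which is prime to $\beta$. Hence $\beta(T)$ restricts to a quasiaffinity on $\hil_*$ and on $M_*$. It follows that $X$ implements the given relations on $\hil_*$ and on each $\hil_\lambda$. Thus $\ol{X\hil}=\hil$ and $\ol{XM}=M'$. Also, $K=\ker X$ satisfies $K_*=K_\lambda=0$ for all $\lambda$, so $K=0$. This proves the claim.

The Jordan model of $T|\hil_*$ is given by the functions $\theta_j/(\theta_j\wedge\beta)$, so this operator has property (P). The Jordan model of $T|\hil_\lambda$ is given by the functions $\theta_j\wedge b_\lambda^{m_\lambda}$, which equal $b_\lambda$ for large $j$. Hence $(T-\lambda)|\hil_\lambda$ is nilpotent of finite rank. Proposition \ref{smoothP} and Lemma \ref{finiterank} complete the proof.
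\end{proof}

\section{Square factors and systems of subspaces}
We now turn to the negative results. Fix a partition of $\{1,2,\dots\}$ into infinite sets $N_1,N_2,\dots$, and define diagonal operators on $\ell^2$ as follows. The operator $\Lambda$ has entries $2^{-n}$. The operator $\Delta_i$ has entries $2^{-n}$ for $n\in N_i$ and $4^{-n}$ otherwise. The operator $\Delta_i'$ has entries $4^{-n}$ for $n\in N_i$ and $2^{-n}$ otherwise. Note that $\ran\Delta_i\not\subset\ran\Delta_i'$.

\begin{lemma}\label{rigid}
There is a compact operator $G$ on $\ell^2$ whose graph $L\subset\ell^2\oplus\ell^2$ has the following properties. Let $X$ be a bounded operator on $\ell^2\oplus\ell^2$ with $XL\subset L$.
\begin{enumerate}
\item[(i)] If $X(\ell^2\oplus\ran\Lambda^2)\subset\ell^2\oplus\ran\Lambda$, then $X|L$ is a scalar.
\item[(ii)] If $X(\ell^2\oplus\ran\Delta_i)\subset\ell^2\oplus\ran\Delta'_i$ for some $i$, then $X|L=0$.
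\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\Delta,\Delta')$ be one of the pairs $(\Lambda^2,\Lambda)$ or $(\Delta_i,\Delta_i')$. By Douglas's lemma \cite{D}, the hypotheses on $X$ amount to the existence of bounded operators $Y$ and $Z$ with
\begin{equation}\label{equations}
X(I\oplus\Delta)=(I\oplus\Delta')Y,\qquad X(h\oplus Gh)=Zh\oplus GZh\quad(h\in\ell^2).
\end{equation}
Let $u,v$ be nonzero finitely supported integer vectors. If $(\Delta,\Delta')=(\Lambda^2,\Lambda)$, assume that $u\perp v$. For an integer $k$, let $\mathcal C$ be the set of compact operators $G$ for which \eqref{equations} has a solution with $\|X\|,\|Y\|,\|Z\|\le k$ and $|\langle Zu,v\rangle|\geq1$. By weak compactness of balls, $\mathcal C$ is norm closed. We show that it has empty interior.

The vectors $(2^{-n}1_{N_i}(n))_n$, $i\geq1$, have disjoint supports and lie outside $\ran\Lambda$. Their closed span $\mathcal N$ therefore meets $\ran\Lambda$ only in $0$. Let $K$ be a compact operator with kernel $\C u$ and range in $\mathcal N$. Put $w=0$ if $(\Delta,\Delta')=(\Lambda^2,\Lambda)$, and otherwise choose $w\in\ran\Delta\setminus\ran\Delta'$. The operators
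$$
G=G_0+\varepsilon\big(K+\langle\,\cdot\,,u\rangle w\big),
$$
where $\varepsilon>0$ and $G_0$ has finitely many nonzero matrix entries, are dense in the compact operators.

Suppose that \eqref{equations} holds for such a $G$. Since $Gu\in\ran\Delta$, we have $GZu\in\ran\Delta'\subset\ran\Lambda$. Hence $KZu\in\mathcal N\cap\ran\Lambda=0$, and $Zu=cu$ for some scalar $c$. If $(\Delta,\Delta')=(\Lambda^2,\Lambda)$, this gives $\langle Zu,v\rangle=0$. In the other cases, $GZu\in\ran\Delta'$ forces $cw\in\ran\Delta'$, so $c=0$. Thus $G\notin\mathcal C$.

By Baire's theorem, some $G$ lies outside all of the countably many sets $\mathcal C$. Since solutions of \eqref{equations} can be rescaled, each of them satisfies $\langle Zu,v\rangle=0$ for all admissible $u$ and $v$. This means that $Z$ is a scalar in case (i) and zero in case (ii).
\end{proof}

Fix an infinite-dimensional Hilbert space $\F$. A \emph{system} is a sequence $\E=(E_i)_{i\ge1}$ of closed subspaces of $\F$. A \emph{morphism} $\E\to\E'$ is a bounded operator $X$ on $\F$ with $XE_i\subset E_i'$ for all $i$.

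\begin{proposition}\label{encode}
Let $J=\bigoplus_jS(\theta_j)$ be a Jordan operator, and let $\psi$ be a nonconstant inner function such that $\psi^2|\theta_j$ for all $j$. There are an operator $T$ of class $C_0$ with Jordan model $J$, and a Borel map $\E\mapsto M(\E)\in\lat T$, with the following properties.
\begin{enumerate}
\item[(i)] If some morphism $\E\to\E'$ is a quasiaffinity, then $M(\E)\prec M(\E')$.
\item[(ii)] If $M(\E)\prec M(\E')$, then some quasiaffinity on $H(\psi)\otimes\F$ maps $H(\psi)\otimes E_i$ into $H(\psi)\otimes E_i'$ for every $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The operator.} Identify $H(\psi^2)=H(\psi)\oplus\psi H(\psi)$ with $H(\psi)\oplus H(\psi)$. Then $S(\psi^2)$ is lower triangular, with diagonal entries $S(\psi)$ and a corner $\Gamma$. For a diagonal operator $C$ with eigenvalues in $(0,1]$, put
$$
T_C=\begin{pmatrix}S(\psi)\otimes I&0\\ \Gamma\otimes C&S(\psi)\otimes I\end{pmatrix}.
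$$
This is a direct sum of operators, each of which is similar to $S(\psi^2)$ and is a convex combination of $S(\psi^2)$ and $S(\psi)\oplus S(\psi)$. Hence $T_C$ is of class $C_0$, and
\begin{equation}\label{psi}
\psi(T_C)=\begin{pmatrix}0&0\\ I\otimes C&0\end{pmatrix}.
\end{equation}
Let $\kil=\F\otimes(\ell^2\oplus\ell^2)$. From now on, let $C=\bigoplus_{k\ge0}2^{-k}I$, acting on $\bigoplus_{k\ge0}(\kil\oplus\kil)$, and let $T=J\oplus T_C$. If $J|\ol{\ran\phi(J)}$ has finite multiplicity, then $\psi^2|\phi$, so $\phi(T_C)=0$. By Theorem \ref{basic}(i), the Jordan model of $T$ is $J$.

\emph{The subspaces.} Given a system $\E$, define $C_\E=I\oplus\bigoplus_nD_n$ on $\kil=(\F\otimes\ell^2)\oplus\bigoplus_n\F$, where
$$
D_n=2^{-n}P_{E_i}+4^{-n}(I-P_{E_i})\qquad(n\in N_i).
$$
Let $Q_k$ be the projection onto $\ker(C_\E-2^{-k})$. The isometry $V_\E h=(Q_kh\oplus0)_{k\ge0}$ satisfies $CV_\E=V_\E C_\E$. Its range reduces $C$, and the restriction of $C$ to the orthogonal complement is unitarily equivalent to $C$.

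Let $L$ be as in Lemma \ref{rigid}, and let $M(\E)$ be the subspace $H(\psi)\otimes V_\E(\F\otimes L)$ of the second summand of the space of $T_C$. It is invariant, and it depends on $\E$ in a Borel way. Up to unitary equivalence, $T=T_{C_\E}\oplus T$, and $M(\E)$ is the invariant subspace $0\oplus(H(\psi)\otimes\F\otimes L)$ of $T_{C_\E}$.

\emph{Proof of} (i). Let the quasiaffinity $X_0$ be a morphism $\E\to\E'$, and let $X=X_0\otimes I$ on $\kil$. For $n\in N_i$, write $P=P_{E_i}$ and $P'=P_{E'_i}$. Since $(I-P')X_0P=0$, the operator
$$
D_n'^{-1}X_0D_n=P'X_0P+2^{-n}P'X_0(I-P)+(I-P')X_0(I-P)
$$
is a quasiaffinity of norm at most $3\|X_0\|$. Hence $XC_\E=C_{\E'}Y$ for a quasiaffinity $Y$. The operator $(I\otimes Y)\oplus(I\otimes X)$ intertwines $T_{C_\E}$ with $T_{C_{\E'}}$ and maps $M(\E)$ onto a dense subspace of $M(\E')$. Extend it by the identity on the remaining summand.

\emph{Proof of} (ii). Take a quasiaffinity implementing $M(\E)\prec M(\E')$. Its corner intertwining $T_{C_\E}$ with $T_{C_{\E'}}$ agrees with it on $M(\E)$. This corner maps the kernel and the range of $\psi(T_{C_\E})$ into those of $\psi(T_{C_{\E'}})$. By \eqref{psi}, it restricts to an operator $X$ on $H(\psi)\otimes\kil$ such that
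$$
X\ran(I\otimes C_\E)\subset\ran(I\otimes C_{\E'}),
$$
and the restriction of $X$ to $H(\psi)\otimes\F\otimes L$ is a quasiaffinity of that space.

For $\xi,\eta\in H(\psi)\otimes\F$, define $X_{\xi\eta}$ on $\ell^2\oplus\ell^2$ by
$$
\langle X_{\xi\eta}h,k\rangle=\langle X(\xi\otimes h),\eta\otimes k\rangle.
$$
This operator leaves $L$ invariant. Since $\|D_n^{-1}\|\le4^n$ and $\|D'_n\|\le2^{-n}$, it maps $\ell^2\oplus\ran\Lambda^2$ into $\ell^2\oplus\ran\Lambda$. By Lemma \ref{rigid}(i), every $X_{\xi\eta}|L$ is a scalar. Thus $X=X_0\otimes I$ on $H(\psi)\otimes\F\otimes L$, for some quasiaffinity $X_0$ on $H(\psi)\otimes\F$.

Finally, let $\xi\in H(\psi)\otimes E_i$ and $\eta\perp H(\psi)\otimes E_i'$. For $n\in N_i$ we have $(I\otimes D_n)\xi=2^{-n}\xi$ and $(I\otimes D'_n)\eta=4^{-n}\eta$. Hence $X_{\xi\eta}$ maps $\ell^2\oplus\ran\Delta_i$ into $\ell^2\oplus\ran\Delta_i'$. Lemma \ref{rigid}(ii) gives $\langle X_0\xi,\eta\rangle=0$.
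\end{proof}

It remains to construct complicated families of systems. In the next proof, the sequence $\alpha$ of Theorem \ref{tree} appears as a sequence of winding numbers. These survive the rescaling that is needed to make a morphism bounded.

\begin{proposition}\label{winding}
Let $Q$ be an analytic quasiorder on $2^\omega$. There is a Borel family of systems $\E^x$, $x\in2^\omega$, such that $xQy$ if and only if some morphism $\E^x\to\E^y$ is a quasiaffinity.
\end{proposition}
\begin{proof}
Let $\mathcal T$ be as in Theorem \ref{tree}. For $n\geq1$, let $W_n$ be the Sobolev space of order $n+1$ on the torus $\T^n\times\T$, with coordinates $(z,w)$. It is a Hilbert space and an algebra with continuous multiplication. The monomials $z^sw^l$ form an orthogonal basis, and all its elements have absolutely convergent Fourier series. Put $W=\bigoplus_nW_n$, and identify $\F$ with $W\oplus W$. The system $\E^x$ consists of the following closed subspaces, listed in a fixed order:
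\begin{enumerate}
\item[(a)] $W\oplus0$, $0\oplus W$, and the diagonal;
\item[(b)] for each $n$ and each monomial, the graph of the operator on $W$ that multiplies by this monomial on $W_n$ and vanishes on the other summands;
\item[(c)] for each $n$, the space $\{g\in W:g_n(z,-1)=g_{n+1}((z,1),1)\text{ for all }z\in\T^n\}\oplus0$;
\item[(d)] for each $n$ and $u\in2^n$, the space $W^x_u\oplus0$, where $W_u^x\subset W_n$ is spanned by the monomials $z^sw^l$ with $l\in\mathbb Z$ and $(u,x|n,s)\in\mathcal T$.
\end{enumerate}
By (a) and (b), a morphism $\E^x\to\E^y$ has the form $F\oplus F$, where $F$ acts on each $W_n$ as multiplication by a function $F_n\in W_n$. For such an operator, the spaces in (c) are invariant exactly when
\begin{equation}\label{glue}
F_n(z,-1)=F_{n+1}((z,1),1)\qquad(n\geq1,\ z\in\T^n).
\end{equation}

Suppose that $xQy$, and let $\alpha$ be as in Theorem \ref{tree}(i). Define
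$$
F_n(z,w)=\Big(\varepsilon_n\frac{1+\operatorname{Re}w}2+\varepsilon_{n+1}\frac{1-\operatorname{Re}w}2\Big)z^{\alpha|n},
$$
where the numbers $\varepsilon_n>0$ are so small that $F$ is bounded. Each $F_n$ is smooth and nowhere zero, so it is invertible in $W_n$. Hence $F$ is a quasiaffinity. Equation \eqref{glue} holds, and $F_nW_u^x\subset W_u^y$ by Theorem \ref{tree}(iv). Thus $F\oplus F$ is the required morphism.

Conversely, suppose that a morphism $F\oplus F:\E^x\to\E^y$ has dense range. Point evaluations are continuous on $W_n$, so $F_n$ has no zeros. It therefore has a winding number in each variable $z_j$, which does not depend on the other variables. By \eqref{glue}, this number $\nu_j$ is the same for all $n\geq j$.

Fix $n$. By Theorem \ref{tree}(iii), we have $1\in W^x_{x|n}$, and so $F_n\in W^y_{x|n}$. The Fourier series of $f=F_n(\cdot,1)$ is thus supported in the set
$$
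S_n=\{s\in\omega^n:(x|n,y|n,s)\in\mathcal T\}.
$$
Let $c\in\omega^n$. The function $f(\zeta^{c_1},\dots,\zeta^{c_n})$ has no zeros on $\T$, and its winding number is $\sum_jc_j\nu_j$. It is the product of $\zeta^m$ and a function in the disc algebra, where $m=\min_{s\in S_n}\sum_jc_js_j$. By the argument principle,
\begin{equation}\label{convex}
\min_{s\in S_n}\sum_{j=1}^nc_js_j\le\sum_{j=1}^nc_j\nu_j.
\end{equation}
In particular, every $\nu_j$ is nonnegative. Put $\gamma_j=2^j(\nu_j+1)$, and apply \eqref{convex} with $c_j=\gamma_1\cdots\gamma_n/\gamma_j$. We obtain $s\in S_n$ with
$$
\sum_{j=1}^n\frac{s_j}{\gamma_j}\le\sum_{j=1}^n\frac{\nu_j}{\gamma_j}<1.
$$
Hence $s\le\gamma|n$, and $\gamma|n\in S_n$ by Theorem \ref{tree}(ii). The sequence $\gamma$ does not depend on $n$, so $xQy$.
\end{proof}

\section{Classification theorems}
We can now describe the quasisimilarity class and the quasiaffine orbit of an invariant subspace.

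\begin{theorem}\label{invariants}
Let $T$ and $T'$ be operators of class $C_0$ with property {\rm(P)}, for instance with finite multiplicity. Let $M$ and $M'$ be invariant subspaces for $T$ and $T'$. The following are equivalent:
\begin{enumerate}
\item[(i)] $M\sim M'$;
\item[(ii)] $M\prec M'$;
\item[(iii)] $T[M,A,B]\sim T'[M',A,B]$ for all $r\geq1$ and all $A,B\in M_r(H^\infty)$;
\item[(iv)] $\det T[M,A,B]\equiv\det T'[M',A,B]$ whenever both operators have finite multiplicity.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii) and (iii) implies (iv). By Proposition \ref{necessary}, (ii) implies (iii). To see that (iv) implies (i), apply Proposition \ref{propP} with $\phi_n=\theta_n\theta_n'$, where $\theta_n$ and $\theta_n'$ are the functions in the Jordan models of $T$ and $T'$.
\end{proof}

The last theorem locates the boundary of classification. Note that an inner function is divisible by the square of a nonconstant inner function exactly when it has a multiple zero or a singular factor.

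\begin{theorem}\label{dichotomy}
Let $J=\bigoplus_jS(\theta_j)$ be a Jordan operator, and let $\theta_\infty=\bigwedge_j\theta_j$.
\begin{enumerate}
\item[(i)] If $\theta_\infty$ is constant or is a Blaschke product with simple zeros, then quasisimilarity on $\lat T$ is smooth for every operator $T$ of class $C_0$ with Jordan model $J$.
\item[(ii)] Otherwise, there is an operator $T$ of class $C_0$ with Jordan model $J$ such that $E_{\ell^\infty}$ is Borel reducible to quasisimilarity on $\lat T$. In particular, this relation is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.
\item[(iii)] If $\theta_\infty$ has a multiple zero, then $T$ can be chosen so that $\prec$ is a complete analytic quasiorder on $\lat T$ and $\sim$ is a complete analytic equivalence relation.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Proposition \ref{squarefree}.

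For (ii), choose a nonconstant inner function $\psi$ with $\psi^2|\theta_\infty$, and let $T$ be given by Proposition \ref{encode}. Let $(f_n)_{n\ge0}$ be an orthonormal basis of $\F$. For $x\in\mathbb R^{\mathbb N}$, let $\E^x$ consist of the lines $\C f_n$, $n\geq0$, and $\C(f_0+e^{x_n}f_n)$, $n\ge1$. The morphisms $\E^x\to\E^y$ are the bounded diagonal operators whose entries satisfy $a_n=a_0e^{y_n-x_n}$. Thus a nonzero morphism exists exactly when $\sup_n(y_n-x_n)<\infty$, and it is then a quasiaffinity. In that case $M(\E^x)\prec M(\E^y)$.

Conversely, suppose that $M(\E^x)\prec M(\E^y)$. Write the operator given by Proposition \ref{encode}(ii) as a matrix over an orthonormal basis of $H(\psi)$. Its entries are morphisms $\E^x\to\E^y$, and at least one of them is nonzero. We conclude that $M(\E^x)\sim M(\E^y)$ if and only if $x-y\in\ell^\infty$.

For (iii), take $\psi=b_\lambda$, where $\lambda$ is a multiple zero of $\theta_\infty$. Then $H(\psi)$ is one-dimensional, so Proposition \ref{encode} says that $M(\E)\prec M(\E')$ exactly when some morphism $\E\to\E'$ is a quasiaffinity. By Proposition \ref{winding}, every analytic quasiorder $Q$ on $2^\omega$ is Borel reducible to $\prec$. If $Q$ is an equivalence relation, the same map reduces it to $\sim$. This suffices, since every standard Borel space is isomorphic to a Borel subset of $2^\omega$.
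\end{proof}

We do not determine the exact complexity in part (ii) when $\theta_\infty$ has a singular factor but no multiple zero. We close with the simplest instance of part (iii).

\begin{corollary}
Let $C=\bigoplus_{k\geq0}2^{-k}I$, where each summand acts on $\ell^2$, and let
$$
T=\begin{pmatrix}0&0\\C&0\end{pmatrix}.
$$
Then quasisimilarity on $\lat T$ is a complete analytic equivalence relation. This remains true on the set of infinite-dimensional subspaces $M\subset\ker T$ with $T_{M^\perp}\sim T$.
\end{corollary}
\begin{proof}
Take $\psi=z$ and $J=S(z^2)\oplus S(z^2)\oplus\cdots$ in the preceding proof. The operator $J\oplus T_C$ is unitarily equivalent to $T$. Each $M(\E)$ is an infinite-dimensional subspace of $\ker T$. The compression to its orthogonal complement has square zero and infinite rank, so it has Jordan model $J$, as does $T$.
\end{proof}

By \cite{BS}, the Jordan model of this operator has only countably many quasisimilarity classes of invariant subspaces. The classification for uniform Jordan operators is extended in \cite[Section 4]{C2} to operators with a uniform Jordan model, under an additional hypothesis. The corollary shows that this hypothesis cannot be dropped.

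\end{document}
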